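\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\tf}{\widetilde{F}^{+k}(M)}
\newcommand{\tfb}{\widetilde{F}^{k}_{B}}
\newcommand{\vm}{\Gamma_{c}(TM)}
\newcommand{\vr}{\Gamma_{c}(T\R^{n})}
\newcommand{\del}{\partial}
\newcommand{\mdiv}{\mathrm{div}\,}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\proof}{\noindent{\bf Proof \,}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{Lifts of infinitesimal diffeomorphisms\\ to arbitrary fibre bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study fibre bundles to which the vector fields of the base
lift by a Lie algebra homomorphism, with no assumption on the structure group.
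At each point, such a lift depends on finite jets at finitely many points of
the base. We determine exactly which lists of orders occur in each dimension,
and we show that a bundle with a complete lift is a finite union of strata
associated to frame bundles over configuration spaces.
Janssens' classification for finite dimensional structure groups is the case
of a single point. We give an exact criterion for this case to be the only
one. It is met by Banach--Lie groups, and by groups that preserve an
analytic structure or a finite volume. For finite dimensional groups,
we obtain the optimal bound on the order.
\end{abstract}

\section{Introduction}

Tensors can be dragged along a vector field, and so can spinors.
One would like to know which other objects have this property.

Let $M$ be a connected manifold of dimension $n \geq 1$, and let $\vm$ be its Lie
algebra of compactly supported vector fields. Manifolds are smooth and
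without boundary. Except for the Banach--Lie groups and their bundles in
section \ref{principal}, they are finite dimensional and second countable.

\begin{Definition}
A `lift' on a fibre bundle $\pi : F \rightarrow M$ is a Lie algebra homomorphism
$\sigma : \vm \rightarrow \Gamma(TF)$ such that $\pi_{*}\sigma(v)_{p} = v_{\pi(p)}$.
It is `complete' if every $\sigma(v)$ is complete, and `local' if
$\sigma(v)_{p} = 0$ whenever $v$ vanishes near $\pi(p)$.
\end{Definition}

No continuity is required of $\sigma$, and there is no condition on the
support of $\sigma(v)$. If the fibre is compact, then completeness is automatic.

Natural bundles, to which local diffeomorphisms lift functorially, are
associated to a higher frame bundle $F^{k}(M)$ by the work of Palais and Terng
\cite{PT} and of Epstein and Thurston \cite{ET}. The sharp bound on $k$ in terms of the
dimension of the fibre is due to \cite{ET} for $n=1$, and to Zajtz \cite{Za} for
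$n \geq 2$; see also \cite{KMS}.
Invariant lifts on principal bundles were studied by Lecomte \cite{Le} and classified
by Janssens \cite{Ja}. The main theorem of \cite{Ja} says that a principal $G$-bundle
with an invariant lift is associated, together with its lift, to the universal cover $\tf$ of a
component of $F^{k}(M)$. One can take $k \leq \dim G$, except that $k=3$ may
be needed if $n=1$ and $\dim G = 2$.
This requires $G$ to be finite dimensional.

Our aim is to remove that hypothesis, and to make the bound on the order optimal.
The statement has to change, since the diagonal lift on
$M \times M \rightarrow M$ is not local. It turns out that
$\sigma(v)_{p}$ always depends on jets of $v$, of orders $k_{1}, \ldots, k_{r}$,
at finitely many points. Put $\delta_{n}(0) = n$, and for $k \geq 1$ put
\begin{equation}\label{delta}
\delta_{1}(k) = \lfloor k/2 \rfloor + 1\,, \qquad
\delta_{n}(k) = \min\{nk,\ (n-1)k + n\} \quad (n \geq 2)\,.
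\end{equation}
Theorem \ref{order} says that the orders $k_{1}, \ldots, k_{r}$ occur on a bundle
of total dimension $d$ \emph{if and only if}
\begin{equation}\label{bound}
\delta_{n}(k_{1}) + \ldots + \delta_{n}(k_{r}) + \epsilon \leq d\,,
\end{equation}
where $\epsilon = 1$ if some $k_{i}$ equals $1$, and $\epsilon = 0$ otherwise.
This leads to theorem \ref{classification}, which can be summarised as follows.
\begin{center}
\emph{A fibre bundle with a complete lift is a finite union of strata, each
associated to the universal cover of a frame bundle over a configuration space of $M$.
It is associated to $\tf$, with the induced lift, exactly if the lift is local.}
\end{center}
The identification of the strata is topological in general, smooth on a dense open
set, and smooth everywhere for a local lift.

Some of the groundwork is known. Masuda \cite{Ma1}, \cite{Ma2} studied
homomorphisms between the Lie algebras of all vector fields on two manifolds.
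He proved that they are continuous, that they depend on finite jets at finitely many
points, and that they have a local normal form on a dense open set. We claim no novelty for
these facts, although we prove what we need of them.
Chen and Mann \cite{CM} showed that the individual orbits of an action of a
diffeomorphism group lie over configuration spaces.
Our main tool is the rank of the form $\xi([v,w])$, where $\xi$ is a functional on the
vector fields. It was used by Petukhov and Sierra \cite{PS} for
algebraic vector fields in one variable. We find its minimal value for each
order in every dimension. For $r=1$, inequality (\ref{bound}) gives back the bounds of
\cite{ET} and \cite{Za}. To our knowledge it is new for $r > 1$.

Section \ref{several} contains the proof of (\ref{bound}), and section
\ref{class} the classification. In section \ref{locality} we characterise the
structure algebras for which every lift is local.
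In section \ref{principal} we extend the theorem of \cite{Ja} to all
Banach--Lie groups. For $n \geq 2$, we also replace $k \leq \dim G$ by the optimal
bound, which grows like $(\dim G)^{1/n}$, and we find the
optimal exponent for vector bundles.

\section{The lift as a differential operator at several points}\label{several}

Let $W = \bigoplus_{a \geq 0} W_{a}$ be the Lie algebra of polynomial vector fields
on $\R^{n}$, where $W_{a}$ consists of those with homogeneous coefficients of degree $a$.
Then $[W_{a},W_{b}] \subseteq W_{a+b-1}$, and the Euler field
$E = \sum x_{i}\del_{i}$ acts on $W_{a}$ by $a-1$.
For $n \geq 2$ and $a \geq 1$, Pieri's rule shows that $W_{a}$ is the sum of two inequivalent,
absolutely irreducible representations of $W_{1} \simeq \mathfrak{gl}_{n}$:
\begin{equation}\label{pieri}
W_{a} = \{u \in W_{a} \,|\, \mdiv u = 0\} \oplus \{gE \,|\, g \mbox{ homogeneous of degree } a-1\}\,.
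\end{equation}

We say that a nonzero linear map on $\vm$ has `order $k$ at $x$' if it depends only on the
$k$-jet at $x$, and $k$ is minimal with this property.
For a linear functional $\xi$ on a Lie algebra, we write $\omega_{\xi}(v,w) := \xi([v,w])$.
The rank $\rk \omega_{\xi}$ is the codimension of the radical of $\omega_{\xi}$.

\subsection{Functionals of finite rank}

In local co-ordinates, we have
\begin{equation}\label{perfect}
2g\del_{i} = [\del_{i}, x_{i}g\del_{i}] + [g\del_{i}, x_{i}\del_{i}]\,.
\end{equation}
Cutting off $\del_{i}$ and $x_{i}\del_{i}$ away from the support of $g$, one
sees that $\Gamma_{c}(TU)$ is spanned by brackets for every open $U \subseteq M$.

\begin{Lemma}\label{brackets}
Let $p_{1}, \ldots, p_{n}$ be nonzero polynomials in one variable, each with a zero of
order at most $a$ at $0$. Then every germ of a vector field at $0 \in \R^{n}$ with vanishing
$2na$-jet is a sum of brackets $[p_{i}(x_{i})\del_{i}, w]$, where $w$ is a germ with $w(0)=0$.
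\end{Lemma}
\proof
Given a function $h$, let $g$ be its primitive in $x_{i}$ that vanishes
for $x_{i} = 0$. Then
$[p_{i}\del_{i}, g\del_{l}] = p_{i}h\del_{l}$ for $l \neq i$, and
$[p_{i}\del_{i}, p_{i}g\del_{i}] = p_{i}^{2}h\del_{i}$.
We thus obtain every germ divisible by $x_{i}^{2a}$. By Taylor's theorem, a germ with
vanishing $2na$-jet is a sum of such germs.
\qed

\begin{Lemma}\label{finite}
Let $\xi$ be a linear functional on $\vm$, not necessarily continuous. If $\omega_{\xi}$ has finite
rank, then $\xi$ is a finite sum of functionals of finite order at points of $M$.
\end{Lemma}
\proof
Let $X$ be the set of $x \in M$ such that $\xi$ is nonzero on $\Gamma_{c}(TU)$
for every neighbourhood $U$ of $x$. By (\ref{perfect}), $\omega_{\xi}$ is then also nonzero
on $\Gamma_{c}(TU)$. Vector fields with disjoint supports commute, so
$2|X| \leq \rk \omega_{\xi}$. A partition of unity shows that $\xi$ kills all
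vector fields that vanish near $X$. Hence $\xi = \sum_{x \in X} \xi_{x}$, where
$\xi_{x}$ is a functional on germs at $x$.

Choose co-ordinates centred at $x$. The radical of $\omega_{\xi_{x}}$ has finite
codimension, so for each $i$ it contains a nonzero element $p_{i}(x_{i})\del_{i}$
of $\R[x_{i}]\del_{i}$. Now apply lemma \ref{brackets}.
\qed

\subsection{The rank of a functional at a point}

A functional of order $k$ at a point is, in co-ordinates, a functional on $W$ that
is nonzero on $W_{k}$ and zero on $W_{a}$ for $a > k$. Its form $\omega_{\xi}$
lives on the finite dimensional space $W_{0} \oplus \ldots \oplus W_{k+1}$.

\begin{Lemma}\label{rank}
If $\xi$ has order $k$, then $\rk \omega_{\xi} \geq 2\delta_{n}(k)$.
If $k=1$ and equality holds, then $\xi$ does not vanish on the radical of $\omega_{\xi}$.
\end{Lemma}
\proof
Let $\eta$ equal $\xi$ on $W_{k}$, and zero on the other $W_{a}$. It is a limit
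of rescaled dilates of $\xi$, so $\rk \omega_{\xi} \geq \rk \omega_{\eta}$.

If $n=1$, then $\omega_{\eta}(x^{a}\del, x^{b}\del)$ is nonzero precisely if
$a+b = k+1$ and $a \neq b$. The rank is therefore $k+2$ for even $k$ and $k+1$ for odd $k$,
as claimed.

Let $n \geq 2$. The nonzero $\eta' \in W_{k}^{*} \otimes \C$ with
$\rk \omega_{\eta'} \leq \rk \omega_{\eta}$ define a nonempty projective variety, which is
invariant under $\mathrm{GL}_{n}(\C)$. By Borel's fixed point theorem, it contains
a line that is stable under the upper triangular matrices. Let $e_{1}$ be the
first basis vector, and consider
$$
\eta_{1}(v) = (\mdiv v)(e_{1})\,, \qquad \eta_{2}(v) = v^{n}(e_{1}) \qquad (v \in W_{k})\,.
$$
For $k \geq 1$ these span two distinct stable lines, and by (\ref{pieri}) there
are no others. For $k=0$ there is only the line spanned by $\eta_{2}$. So it suffices to
compute two ranks. We use that a sum of $N$ wedge products of $2N$ independent linear
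forms has rank $2N$.

Let $v^{l}_{a}$, $u^{l}_{a}$ and $d^{l}_{a}$ be the coefficients of $x_{1}^{a}$ in
$v^{l}$, $\del_{l}v^{n}$ and $\del_{l}\mdiv v$ respectively, considered as linear forms in $v \in W$.
From $\mdiv [v,w] = v(\mdiv w) - w(\mdiv v)$ we get
$$
\omega_{\eta_{1}} = \sum_{l=1}^{n}\sum_{a=0}^{k-1} v^{l}_{a} \wedge d^{l}_{k-1-a}\,.
$$
These forms are independent, because every polynomial is the divergence of a field
$g\del_{2}$ that vanishes on the $x_{1}$-axis. Thus $\rk \omega_{\eta_{1}} = 2nk$.
Similarly, with $u^{n}_{-1} := 0$,
$$
\omega_{\eta_{2}} = \sum_{l=2}^{n-1}\sum_{a=0}^{k} v^{l}_{a} \wedge u^{l}_{k-a}
+ \sum_{a=0}^{k+1} v^{n}_{a} \wedge \big(u^{n}_{k-a} - a\,v^{1}_{k+1-a}\big)\,.
$$
The $v^{l}_{a}$, and the $u^{l}_{a}$ with $l \geq 2$, are distinct coefficients of $v$.
The factors are therefore independent, and half the rank is
$(n-2)(k+1) + k+2 = (n-1)k+n$. This proves the inequality.

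Finally, let $k=1$ and $n \geq 1$. The form $\omega_{\eta}$ pairs $W_{0}$ with $W_{2}$, and $W_{1}$ with itself.
The first pairing has rank $n$, since $[w,W_{2}] = W_{1}$ for every nonzero $w \in W_{0}$.
If $\rk \omega_{\xi} = 2n$, then the second pairing must vanish. So $\eta$ kills
$\mathfrak{sl}_{n}$, and $\eta(E) \neq 0$. Choose $u \in W_{2}$ such that
$\xi([u,w]) = \xi(w)$ for all $w \in W_{0}$. Then $E+u$ lies in the radical of $\omega_{\xi}$,
and $\xi(E+u) = \eta(E) \neq 0$.
\qed

\subsection{The optimal bound}

The next theorem applies to every homomorphism into a Lie algebra of vector fields,
whether or not it is a lift.

\begin{Theorem}\label{order}
Let $N$ be a manifold of dimension $d$, let $\sigma : \vm \rightarrow \Gamma(TN)$
be a Lie algebra homomorphism, and let $p \in N$. Then $v \mapsto \sigma(v)_{p}$ is,
in a unique way, a sum of maps of finite orders $k_{1}, \ldots, k_{r}$ at the points of a finite set
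$X(p) = \{m_{1}, \ldots, m_{r}\}$. These orders satisfy (\ref{bound}).

Conversely, if $r \geq 1$ and $k_{1}, \ldots, k_{r}, d$ satisfy (\ref{bound}), then over every $M$
there is a fibre bundle of total dimension $d$ with a complete lift that has these orders at some point.
\end{Theorem}
\proof
The subalgebra $\mathfrak{h} = \{v \,|\, \sigma(v)_{p} = 0\}$ has codimension at most $d$.
For $\alpha \in T^{*}_{p}N$, put $\xi(v) = \alpha(\sigma(v)_{p})$. Then $\xi$ vanishes on
$\mathfrak{h}$, so $\mathfrak{h}$ is isotropic for $\omega_{\xi}$. An isotropic subspace
has codimension at least half the rank, whence $\rk \omega_{\xi} \leq 2d$.
Applying lemma \ref{finite} to a basis of $T^{*}_{p}N$ gives the decomposition.
It is unique because jets at distinct points can be prescribed independently.

Outside finitely many proper subspaces of $T_{p}^{*}N$, the covector $\alpha$ yields
$\xi = \sum \xi_{i}$ with $\xi_{i}$ of order exactly $k_{i}$ at $m_{i}$ for every $i$.
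By independence of the jets and lemma \ref{rank},
$$
2\sum \delta_{n}(k_{i}) \leq \sum \rk \omega_{\xi_{i}} = \rk \omega_{\xi} \leq 2d\,.
$$
Suppose that equality holds throughout, and let $R$ be the radical of $\omega_{\xi}$. Since
$\mathfrak{h} + R$ is isotropic, it has codimension at least $d$, so that
$R \subseteq \mathfrak{h} \subseteq \ker \xi$. By the second part of lemma \ref{rank},
no $k_{i}$ can then equal $1$. This proves (\ref{bound}).

For the converse, we first construct for each $k \neq 1$ a natural bundle of total dimension
$\delta_{n}(k)$ with a point of order $k$. For $k=0$, take $M$ itself. For $k \geq 2$, let
$G^{k}_{n}$ be the structure group of $F^{k}(M)$. Its Lie algebra consists of the $k$-jets
of vector fields that vanish at $0$. Define a subalgebra $\mathfrak{k}$
in one of the following ways.
\begin{itemize}
\item[(a)] For $n \geq 2$, require $v^{l}(te_{1}) = O(t^{k+1})$ for $l \geq 2$.
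The codimension is $(n-1)k$.
\item[(b)] For $n \geq 2$, require $v^{l}(te_{1}) = O(t^{k})$ for $l \geq 2$, and
$(\mdiv v)(te_{1}) = \mathrm{const} + O(t^{k})$. The codimension is $n(k-1)$.
\item[(c)] For $n=1$, take the span of $x\del$ and the $x^{a}\del$ with
$(k+1)/2 \leq a < k$. The codimension is $\lfloor k/2 \rfloor$.
\end{itemize}
Closure under the bracket follows from the formulas for $[v,w]^{l}$ and $\mdiv[v,w]$.
Each $\mathfrak{k}$ is graded, contains $E$, and does not contain $W_{k}$.
If $u$ normalises $\mathfrak{k}$, then $[E,u] \in \mathfrak{k}$, so the components of $u$ of degree
at least $2$ lie in $\mathfrak{k}$. So does the linear component, because $\mathfrak{k} \cap W_{1}$
is the stabiliser of a line, which is self-normalising. The normaliser $H$ of $\mathfrak{k}$ in
$G^{k}_{n}$ is thus a closed subgroup with Lie algebra $\mathfrak{k}$, and the
smallest of the bundles $F^{k}(M)/H$ is as required.

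If $s \geq 1$ of the $k_{i}$ equal $1$, take for these points together the line bundle over $M^{s}$
that is the exterior tensor product of $s$ density bundles. It has dimension $sn+1$.
At a nonzero element over $s$ distinct points, the diagonal lift has order $1$ at each of them.

Now take the cartesian product of all these manifolds with the diagonal action of $\vm$,
and multiply by a Euclidean space with trivial action to reach dimension $d$. Project to any
one of the $r$ copies of $M$. At a suitable point over $r$ distinct points of $M$, the orders are
$k_{1}, \ldots, k_{r}$.
\qed

\noindent{\bf Remark\quad}
For a lift we have $\pi(p) \in X(p)$, and $\sigma$ is local exactly if $X(p) = \{\pi(p)\}$ for all $p$.
If the fibre has dimension $f$, then $r \leq 1 + f/n$. Each order is at most $2f+1$ if $n=1$, and
at most $\max\{f/(n-1),\, f/n+1\}$ if $n \geq 2$.

\section{The classification theorem}\label{class}

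We now let $p$ vary. The sets $X(p)$ define maps to configuration spaces, and
we will show that these are associated bundles.

\subsection{Flows and strata}

In this subsection, $\sigma : \vm \rightarrow \Gamma(TN)$ is any homomorphism.

\begin{Lemma}\label{flow}
Let $\phi_{t}$ be the flow of $v$, and $\Phi_{t}$ the local flow of $\sigma(v)$. Then
$\Phi_{t*}\sigma(w) = \sigma(\phi_{t*}w)$ wherever the left hand side is defined.
In particular $X(\Phi_{t}(p)) = \phi_{t}(X(p))$, with the same orders.
\end{Lemma}
\proof
By theorem \ref{order}, $w \mapsto \sigma(w)_{p}$ is continuous for every $p$.
On the Fr\'echet space of vector fields supported in a fixed compact set, $\sigma$
therefore has a closed graph, and is continuous. The curve $w_{t} = \phi_{t*}w$ is smooth in such a
space, and $\del_{t}w_{t} = -[v,w_{t}]$. Hence $\sigma(w_{t})$ is smooth in $t$, with
$\del_{t}\sigma(w_{t}) = -[\sigma(v),\sigma(w_{t})]$. It follows that $\Phi_{t}^{*}\sigma(w_{t})$
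is constant.
\qed

\begin{Lemma}\label{strata}
For open $U \subseteq M$, the function $p \mapsto |X(p) \cap U|$ is lower semicontinuous.
The sets $N_{r} = \{p \,|\, |X(p)| = r\}$ are locally closed, and on each of them the points of
$X(p)$ vary continuously. There is a dense open set $O \subseteq N$, invariant under the flows,
on which $|X(p)|$ is locally constant and these points vary smoothly.
\end{Lemma}
\proof
An open set $U$ meets $X(p)$ if and only if $\sigma(v)_{p} \neq 0$ for some $v \in \Gamma_{c}(TU)$,
and this is an open condition on $p$. Applied to disjoint neighbourhoods of the points
of $X(p)$, this gives the first two sentences.

Follow one of the points $m(p')$, for $p'$ near $p$ in $N_{r}$, and let $k$ be its order at $p$.
Choose co-ordinates $x$ around $m(p)$, and a cut-off function $\chi$ that is $1$ near $m(p)$ and $0$
near the other points of $X(p)$. For $u \in W$ and $a \in \R^{n}$, put $u_{a} = \chi \cdot u(x-a)$.
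Then $\sigma(u_{a})_{p'}$ is polynomial in $a$, with coefficients that are smooth in $p'$.
For some $u \in W_{k}$ it is nonzero at $(p',a) = (p,m(p))$, hence also at $(p',m(p'))$.
So the order is lower semicontinuous on $N_{r}$.

A bounded, integer valued, lower semicontinuous function is locally constant on a dense
open set. The set $O$ of points near which both $|X(p)|$ and the sum of the orders are constant
is therefore dense and open. It is invariant by lemma \ref{flow}, and each order is
locally constant on it.

Let $p \in O$. For $u \in W_{k+1}$ and a $1$-form $\theta$ on $N$, the smooth function
$g(p',a) = \theta(\sigma(u_{a}))(p')$ vanishes at $a = m(p')$. Its derivative with respect to $a$ in the
direction $b$ is $-\theta(\sigma((\del_{b}u)_{a}))(p')$. For $b \neq 0$, the map
$\del_{b} : W_{k+1} \rightarrow W_{k}$ is onto, so this derivative is nonzero at $(p,m(p))$ for some $u$
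and $\theta$. We can thus select $n$ such functions whose Jacobian in $a$ is invertible.
By the implicit function theorem, the continuous solution $m(p')$ is smooth.
\qed

\subsection{Frame bundles over configuration spaces}

Let $B_{r}$ be the manifold of pairs $(m,X)$, where $X \subset M$ has $r$ elements and $m \in X$.
It is connected unless $M \simeq \R$, in which case it has $r$ components.
The $r$-tuples of $k$-frames at distinct points $m_{1}, \ldots, m_{r}$ form a principal bundle over
$B_{r}$, with projection $(m_{1}, \{m_{1}, \ldots, m_{r}\})$ and
structure group $(G^{k}_{n})^{r} \rtimes S_{r-1}$.

\begin{Definition}
For a component $B$ of $B_{r}$, we denote by $\tfb$ the universal cover of a component of this
bundle that lies over $B$. The group $G(k,B)$ consists of all lifts to $\tfb$ of the right
translations that preserve this component.
\end{Definition}

Thus $G(k,B)$ is a finite dimensional Lie group, and $\tfb \rightarrow B$ is a principal
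$G(k,B)$-bundle. For $r=1$, we recover $\tf$ and its structure group $G(k,M)$.

Prolongation of vector fields gives a canonical lift $\tau$ on $\tfb$, which is complete and
$G(k,B)$-invariant. The vectors $\tau(v)_{q}$ fill the tangent space at $q$, and $\tau(v)_{q} = 0$
exactly if the $k$-jet of $v$ vanishes at the $r$ points under $q$.
For every manifold $S$ with a smooth action of $G(k,B)$, we obtain a complete lift on
$\tfb \times_{G(k,B)} S \rightarrow M$. (The lifted flows provide local trivialisations over $M$.)

\subsection{Classification}

Given a lift on $F$, put $c(p) = (\pi(p),X(p))$ and $F_{B} = c^{-1}(B)$.
By theorem \ref{order} and lemmas \ref{flow} and \ref{strata}, the sets $F_{B}$ with $rn \leq \dim F$
form a finite partition of $F$ into locally closed invariant sets, and
$c : F_{B} \rightarrow B$ is continuous and commutes with the flows.

\begin{Theorem}\label{classification}
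Let $\sigma$ be a complete lift on a fibre bundle $F \rightarrow M$, and let $k$ be the largest
integer with $\delta_{n}(k) \leq \dim F$.
\begin{itemize}
\item[(i)] For each $B$, the group $G(k,B)$ acts continuously on a fibre $S_{B}$ of
$c : F_{B} \rightarrow B$, and there is a homeomorphism over $B$
$$
\tfb \times_{G(k,B)} S_{B} \simeq F_{B}
$$
that takes the flow of $\tau(v)$ to that of $\sigma(v)$ for every $v$.
\item[(ii)] There is a dense open invariant set $O \subseteq F$ such that each $F_{B} \cap O$ is open,
$S_{B} \cap O$ is an invariant submanifold on which $G(k,B)$ acts smoothly, and the above map restricts
to a diffeomorphism onto $F_{B} \cap O$.
\item[(iii)] If $\sigma$ is local, then $G(k,M)$ acts smoothly on a fibre $S$ of $F$, and
$$
F \simeq \tf \times_{G(k,M)} S
$$
as smooth bundles with a lift.
\end{itemize}
\end{Theorem}
\proof
We adapt the graph method of Palais \cite{Pa}. Write $Q = \tfb$, with projection $b : Q \rightarrow B$, and put
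$$
Z = \{(q,p) \in Q \times F_{B} \,|\, b(q) = c(p)\}\,.
$$
Let $\mathcal{G}$ be the group generated by the flows of the vector fields $(\tau(v),\sigma(v))$
on $Q \times F$. It acts on the two factors separately, preserves $Z$, and is transitive on $Q$.
By lemma \ref{flow}, it also preserves this family of vector fields.
The orbit theorem \cite{Su} then says that its orbits are connected immersed submanifolds, whose
tangent spaces consist of the vectors $(\tau(v)_{q},\sigma(v)_{p})$.

Let $\mathcal{O}$ be an orbit in $Z$. At its points, $\tau(v)_{q} = 0$ implies $\sigma(v)_{p} = 0$,
since all orders are at most $k$. So $\mathcal{O} \rightarrow Q$ is a local diffeomorphism.
Given $q \in Q$, choose $v_{1}, v_{2}, \ldots$ such that the $\tau(v_{i})_{q}$ form a basis, and let
$\Psi_{t} \in \mathcal{G}$ be the composition of their flows for times $t_{i}$. For $t$ in a small ball,
$t \mapsto \Psi_{t}q$ is a diffeomorphism onto a neighbourhood $U$ of $q$. As $z$ runs through the fibre of
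$\mathcal{O}$ over $q$, the sheets $t \mapsto \Psi_{t}z$ cover $U$ evenly. Hence
$\mathcal{O} \rightarrow Q$ is a covering. Since $Q$ is simply connected, $\mathcal{O}$ is the graph
of a smooth map $Q \rightarrow F$.

Fix $q_{0} \in Q$, and put $S_{B} = c^{-1}(b(q_{0}))$. For $s \in S_{B}$, let $\Theta(\,\cdot\,,s)$
be the map whose graph passes through $(q_{0},s)$. Then $(q,s) \mapsto (q,\Theta(q,s))$ is a bijection
$Q \times S_{B} \rightarrow Z$, and $\Theta(gq,s) = g\,\Theta(q,s)$ for $g \in \mathcal{G}$.
Near $q = gq_{0}$, we therefore have
\begin{equation}\label{chart}
\Theta(\Psi_{t}gq_{0},s) = \Psi_{t}gs\,.
\end{equation}
This shows that the bijection is a homeomorphism.

The right action of $G(k,B)$ on $Q$ commutes with $\mathcal{G}$ and preserves $Z$, so it
permutes the graphs. If we put $\gamma \cdot s := \Theta(q_{0}\gamma,s)$, this means that
$\Theta(q\gamma,s) = \Theta(q,\gamma \cdot s)$. It follows that $\gamma \cdot s$ is a continuous left action.
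As $Z$ is the pullback of the principal bundle $Q \rightarrow B$ along $c$, its quotient by $G(k,B)$ is
$F_{B}$. This proves (i).

Take $O$ as in lemma \ref{strata}. On the open set $F_{B} \cap O$ the map $c$ is smooth, and
it is a submersion because it commutes with the flows. So $S_{B} \cap O$ is a submanifold. It is invariant
under $G(k,B)$ because $O$ is invariant under $\mathcal{G}$. By (\ref{chart}), all maps
constructed above are smooth over $O$, and so are their inverses. This proves (ii).
If $\sigma$ is local, then $c = \pi$ is smooth on all of $F$, and the same argument proves (iii).
\qed

\noindent{\bf Remark\quad}
The hypotheses in (iii) are necessary, as every lift induced from $\tf$ is complete and local.
For a lift that is not local, several strata can have interior points even if $F$ is connected.
Put $\lambda(t) = e^{t-1/t}$ for $t>0$ and $\lambda(t) = 0$ for $t \leq 0$, and define on
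$\R^{2} \rightarrow \R$
$$
\sigma(v\del_{x}) = v(x)\del_{x} + \frac{t^{2}}{1+t^{2}}
\Big(\int_{0}^{1} v'(x+s\lambda(t))\,ds\Big)\,\del_{t}\,.
$$
For $t \leq 0$, this is a local lift. For $t>0$, it equals $v(x)\del_{x} + v(y)\del_{y}$ in the
co-ordinates $x$ and $y = x+\lambda(t)$. It is complete because its coefficients are bounded.

\section{Structure groups that force locality}\label{locality}

In view of theorem \ref{classification}, the classification of \cite{Ja} extends to a class of
complete lifts exactly if these lifts are local. We determine when this is so.

\subsection{A criterion}

\begin{Definition}
Let $\mathfrak{s}$ be a Lie algebra of vector fields on a manifold $S$. A lift on $F$ has
`structure algebra $\mathfrak{s}$' if each fibre $F_{m}$ can be identified with $S$ in such a way that
$\sigma(v)|_{F_{m}} \in \mathfrak{s}$ whenever $v(m) = 0$.
\end{Definition}

This is the case if $F$ has a structure group with Lie algebra $\mathfrak{s}$, and the $\sigma(v)$ are
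infinitesimal automorphisms.

\begin{Lemma}\label{banach}
Every homomorphism $\varphi$ from $\vr$ to a Banach--Lie algebra is zero, whether or not it is
assumed continuous.
\end{Lemma}
\proof
Let $U$ be a bounded open set, and $V$ the closure of $\varphi(\Gamma_{c}(TU))$. Let $\chi$ be a
cut-off function equal to $1$ near $\overline{U}$. For $u \in W$, the bounded operator
$\varrho(u) = \mathrm{ad}\,\varphi(\chi u)$ preserves $V$, and takes $\varphi(w)$ to $\varphi([u,w])$
for $w \in \Gamma_{c}(TU)$. So $\varrho$ is a representation of $W$ by bounded operators on $V$.
Since $[\varrho(E),\varrho(u)] = (a-1)\varrho(u)$ for $u \in W_{a}$, we have $\varrho(W_{a}) = 0$ as soon as
$a-1 > 2\|\varrho(E)\|$. From $W_{a-1} = [W_{0},W_{a}]$ it follows that $\varrho = 0$.
By (\ref{perfect}), $\varphi$ vanishes on $\Gamma_{c}(TU)$.
\qed

\begin{Theorem}\label{criterion}
All lifts with structure algebra $\mathfrak{s}$ over all $n$-manifolds are local if and only if there
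is no nonzero homomorphism $\vr \rightarrow \mathfrak{s}$. This condition holds in each of the following cases.
\begin{itemize}
\item[(a)] The dimension of $S$ is less than $n$.
\item[(b)] $S$ is real analytic, and $\mathfrak{s}$ consists of analytic vector fields.
\item[(c)] $\mathfrak{s}$ consists of complete vector fields that preserve a smooth positive density
of finite total volume.
\item[(d)] $\mathfrak{s}$ embeds in a Banach--Lie algebra.
\end{itemize}
It fails for $\mathfrak{s} = \Gamma_{c}(TS)$ whenever $\dim S \geq n$.
\end{Theorem}
\proof
Suppose that the condition holds. If $U \simeq \R^{n}$ is a chart that does not contain $m$, then
$v \mapsto \sigma(v)|_{F_{m}}$ is a homomorphism $\Gamma_{c}(TU) \rightarrow \mathfrak{s}$, and hence zero.
By a partition of unity, $\sigma$ is local. Conversely, a nonzero homomorphism $\varphi$ yields
the lift $\sigma(v) = v + \varphi(v)$ on $\R^{n} \times S \rightarrow \R^{n}$, which is not local.

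Now let $\varphi : \vr \rightarrow \mathfrak{s}$ be nonzero, and let $X(s) \subset \R^{n}$ be the
sets of theorem \ref{order}. Some $X(s)$ is nonempty, so $\dim S \geq n$ by (\ref{bound}). This settles (a),
and (d) is lemma \ref{banach}.

For (b), we may assume that $S$ is connected. Choose $s$ with $|X(s)|$ maximal, and let $U$ be an open set
whose closure avoids $X(s)$. By lemma \ref{strata}, $U$ avoids $X(s')$ for all $s'$ near $s$.
So the vector fields in $\varphi(\Gamma_{c}(TU))$ vanish near $s$, and by analyticity they vanish everywhere.
It follows that $X(s') \subseteq X(s)$ for all $s' \in S$. But by lemma \ref{flow}, the flows move the points of
$X(s)$ freely. This is a contradiction.

For (c), let $\mu(U)$ be the integral of $|X(s) \cap U|$ over $S$. By lemma \ref{strata}, $\mu(U) > 0$ for
some open ball $U$. Every translate of $U$ is its image under a compactly supported flow, so
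$\mu$ takes the same value on all translates by lemma \ref{flow}. Infinitely many of them are disjoint, which
contradicts $\mu(\R^{n}) \leq \mathrm{vol}(S)\dim S/n$.

Finally, if $f = \dim S \geq n$, then $S$ has an open subset diffeomorphic to the product of $\R^{n}$ and the
$(f-n)$-sphere. Let $\vr$ act on the first factor, and extend by zero.
\qed

\begin{Corollary}
Let $F \rightarrow M$ have compact fibres and a lift $\sigma$. Suppose that the fibres have dimension
less than $n$, or that $\sigma$ preserves a fibrewise analytic structure, volume form or symplectic form.
Then $F$ is associated to $\tf$ for some $k$, and $\sigma$ is induced by the canonical lift.
\end{Corollary}
\proof
Combine theorem \ref{criterion} with theorem \ref{classification} (iii). (The proof of locality
treats each fibre separately, and a symplectic form determines a volume form.)
\qed

\subsection{A bundle that is not associated to $\tf$}

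Once the fibre has dimension $n$, the classification of \cite{Ja} can fail for the underlying bundle as well.

\begin{Proposition}
Let $M = \C P^{4}$, and let $F = \{(m,m') \in M \times M \,|\, m \neq m'\}$ with the first projection.
Then $F$ has a complete lift, but it is not isomorphic to any bundle $\tf \times_{G(k,M)} S$.
\end{Proposition}
\proof
The diagonal lift is complete. Suppose that $F$ is associated to $\tf$, where we may take $k \geq 1$.
As $M$ is simply connected, $G(k,M)$ is a connected cover of the identity component of $G^{k}_{8}$.
So the structure group reduces to a maximal compact subgroup $K$, which is $\mathrm{SO}(8)$ or $\mathrm{Spin}(8)$.

If a torus acts on a manifold with finitely generated integral homology, then the fixed point set has the same
Euler characteristic as the manifold \cite{Br}. The fibre $S$ is homotopy equivalent to $\C P^{3}$, so a
maximal torus of $K$ fixes some $s \in S$. The stabiliser of $s$ in $K$ has maximal rank, and codimension at most $8$.
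A proper closed subsystem of $D_{4}$ contains at most $12$ of the $24$ roots, so this stabiliser is all of $K$.
Then $s$ defines a section of $F$, which is a map $\C P^{4} \rightarrow \C P^{4}$ without fixed points.
This is impossible, since the Lefschetz number of such a map has the form $1+a+a^{2}+a^{3}+a^{4} \neq 0$.
\qed

\section{Principal bundles and vector bundles}\label{principal}

We return to the setting of \cite{Ja}: a principal $G$-bundle $P \rightarrow M$ with a lift
$\sigma : \vm \rightarrow \Gamma(TP)^{G}$. Restriction to the fibre over $m$ gives a homomorphism $f_{m}$
from the vector fields that vanish at $m$ to the invariant vector fields on $P_{m}$. The latter form a Lie algebra
isomorphic to $\mathfrak{g} = \mathrm{Lie}(G)$.

\subsection{Banach--Lie groups}

\begin{Theorem}\label{banachthm}
Let $G$ be a Banach--Lie group, and $\sigma$ an invariant lift on a principal $G$-bundle $P$. Then $\sigma$
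is a differential operator with the same finite order $k$ at all points. There is a smooth homomorphism
$\rho : G(k,M) \rightarrow G$ such that
$$
P \simeq \tf \times_{\rho} G\,,
$$
and $\sigma$ is induced by the canonical lift.
\end{Theorem}
\proof
By lemma \ref{banach}, $f_{m}$ vanishes on $\Gamma_{c}(TU)$ for every chart $U \simeq \R^{n}$ that avoids $m$.
So $\sigma$ is local, and it is defined on germs.

Work in a chart over which $P$ is trivial, and put $E_{m} = \sum (x_{i}-m_{i})\del_{i}$. Then $f_{m}(E_{m})$ depends
continuously on $m$, because $E_{m}$ is a combination of $E$ and the $\del_{i}$. For $m$ near a given point,
we can therefore choose one integer $a$ with $\|\mathrm{ad} f_{m}(E_{m})\| < a-1$. The fields $(x_{i}-m_{i})^{a}\del_{i}$
are eigenvectors of $\mathrm{ad}\,E_{m}$ with eigenvalue $a-1$, so they lie in the ideal $\ker f_{m}$.
By lemma \ref{brackets}, this ideal contains all germs with vanishing $2na$-jet.
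Thus $\sigma$ has locally bounded order. Its coefficients are smooth, as they are determined by its values on
polynomial vector fields.

The fields $\sigma(v)$ are complete, being invariant and supported over a compact set.
The computation in lemma \ref{flow} now applies, and shows that the order is invariant under the flows.
It is therefore a constant $k$.

On the pullback of $P$ to $\tf$, the vectors $(\tau(v)_{q},\sigma(v)_{p})$ form a smooth $G$-invariant distribution.
It is horizontal because $\tau(v)_{q} = 0$ implies $\sigma(v)_{p} = 0$, and involutive because $\tau$ and $\sigma$
are homomorphisms. So it is a flat principal connection. Over a simply connected base, such a
connection has a global horizontal section through every point; this holds for all regular Lie groups,
and in particular for Banach--Lie groups \cite[\S\S 38--39]{KM}.
Choose one such section, and view it as a map $\Theta : \tf \rightarrow P$ over $M$.
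For $\gamma \in G(k,M)$, the section $q \mapsto \Theta(q\gamma)$ is horizontal too, so
$\Theta(q\gamma) = \Theta(q)\rho(\gamma)$ for a unique $\rho(\gamma) \in G$. Then $\rho$ is a smooth homomorphism, and
$[q,g] \mapsto \Theta(q)g$ is an isomorphism that takes $\tau$ to $\sigma$.
\qed

\subsection{The optimal order}

For $n=1$, the bound of \cite{Ja} cannot be improved. For $n \geq 2$, order $1$ already occurs for
$\dim G = 1$, on the bundle of positive densities. The higher orders are governed by the next theorem.
Its proof is a computation with ideals of jet algebras, of the kind found in \cite{Te} and \cite{ET}.

\begin{Theorem}\label{optimal}
Let $n \geq 2$ and $k \geq 2$. If a principal $G$-bundle over $M$ has an invariant lift of order $k$, then
$$
\dim G \geq n\binom{n+k-1}{n} - n + \binom{n+k-2}{n-1}\,.
$$
Equality is attained for every $M$ and every $k$. In particular, $k < ((n-1)!\,\dim G)^{1/n}$.
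\end{Theorem}
\proof
Let $J$ be the kernel of $f_{m}$ on $\bigoplus_{a \geq 1} W_{a}$. It is an ideal. As it is stable under $E$, it is
the sum of $\mathfrak{gl}_{n}$-submodules $J_{a} \subseteq W_{a}$. Since the order is $k$, we have $J_{k} \neq W_{k}$.

We claim that $J_{a} \neq 0$ implies $J_{a+1} = W_{a+1}$. If $a=1$, then $J_{1}$ contains $E$ or $\mathfrak{sl}_{n}$,
and $[E,W_{2}] = [\mathfrak{sl}_{n},W_{2}] = W_{2}$. If $a \geq 2$, then $J_{a}$ contains one of the summands in
(\ref{pieri}). It suffices to find in $J_{a+1}$ a nonzero field with zero divergence, and a field with nonzero
divergence. If $J_{a}$ contains the first summand, use
$$
[x_{1}^{a}\del_{2}, x_{1}E] = (1-a)x_{1}^{a+1}\del_{2}\,, \qquad
\mdiv[x_{1}^{a}\del_{2}, x_{2}E] = (n+1)x_{1}^{a}\,.
$$
If it contains the second, use
$$
[x_{1}^{2}\del_{2}, x_{1}^{a-1}E] = -x_{1}^{a+1}\del_{2}\,, \qquad
\mdiv[x_{1}^{2}\del_{2}, x_{1}^{a-2}x_{2}E] = (n+a-1)x_{1}^{a}\,.
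$$

It follows that $J_{a} = 0$ for $a < k$. So $\mathfrak{g}$ contains a copy of
$W_{1} \oplus \ldots \oplus W_{k-1}$, of dimension $n\binom{n+k-1}{n} - n$, and in addition one of the two
summands of $W_{k}$. The smaller summand is the second one, of dimension $\binom{n+k-2}{n-1}$.

The jets $x \mapsto x + u(x)$ with $u \in W_{k}$ and $\mdiv u = 0$ form a closed normal subgroup $H$ of $G^{k}_{n}$.
The principal $G^{k}_{n}/H$-bundle $F^{k}(M)/H$ has order $k$, and attains equality.
The last statement holds because $\binom{n+k-2}{n-1} \geq n$ and $n\binom{n+k-1}{n} > k^{n}/(n-1)!$.
\qed

For $n=4$, the orders $2$, $3$ and $4$ thus require groups of dimension $20$, $66$ and $156$.

\subsection{Vector bundles}

For holomorphic vector bundles of rank $r$, Bouaziz \cite{Bo} bounded the order by $r+1$, and left open whether this is
optimal. As he notes, this is a question about representations of the vector fields that vanish at a point.
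For $n \geq 2$, the true growth is $r^{1/n}$.

\begin{Proposition}\label{vector}
Let $n \geq 2$, and let $k$ be the largest order of a lift by linear vector fields on a vector bundle of rank $r$ over $M$. Then
$$
(n!\,r)^{1/n} - n < k < n(2r)^{1/n}\,.
$$
\end{Proposition}
\proof
The bundle of $(j-1)$-jets of densities has rank $\binom{n+j-1}{n}$ and order $j$. Adding trivial summands, we see that
$r < \binom{n+k}{n} \leq (n+k)^{n}/n!$. This is the lower bound.

For the upper bound, we may assume that $k \geq 2$. Let $V$ be the complexified fibre, on which
$\bigoplus_{a \geq 1} W_{a}$ acts, and let $V_{\mu}$ be the joint generalised eigenspaces of the $x_{i}\del_{i}$.
For $b \in \R^{n}$, put $\theta_{b} = \sum b_{i}x_{i}\del_{i}$. For a multi-index $\beta$, put
$L_{\beta} = \{x^{\beta}\theta_{b} \,|\, b \in \R^{n}\}$, so that $L_{\beta}V_{\mu} \subseteq V_{\mu+\beta}$. We have
$$
[x^{\beta}\theta_{b}, x^{\gamma}\theta_{b'}] =
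x^{\beta+\gamma}\big(\langle \gamma,b \rangle \theta_{b'} - \langle \beta,b' \rangle \theta_{b}\big)\,.
$$
A functional $\ell$ on $L_{\beta+\gamma} \simeq \R^{n}$ that kills all these brackets satisfies
$\gamma \otimes \ell = \ell \otimes \beta$, so $\ell = 0$ unless $\beta = \gamma$.
Hence $[L_{\beta},L_{\gamma}] = L_{\beta+\gamma}$ for $\beta \neq \gamma$.

Choose $\alpha$ with $|\alpha| = k-1$ and all $\alpha_{i}+1 \geq k/n$. The space $L_{\alpha}$ meets both summands of $W_{k}$,
and at least one of these acts faithfully. So $L_{\alpha}V_{\mu} \neq 0$ for some $\mu$.
Whenever $\alpha = \beta+\gamma$ with $\beta \neq \gamma$, one of $V_{\mu+\beta}$ and $V_{\mu+\gamma}$ must then be nonzero, and
both are if $\beta = 0$. Counting these pairs gives $2r > \prod (\alpha_{i}+1) \geq (k/n)^{n}$.
\qed

\section{Discussion}

The hypothesis of a finite dimensional structure group in \cite{Ja} serves to prevent a lift from depending on more than one point
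of the base. Without it, frame bundles over configuration spaces take the place of $\tf$, and
inequality (\ref{bound}) says exactly how much room each point and each derivative needs in the total space.
Theorem \ref{criterion} tells for which structure algebras the extra points can appear.

The bounds in theorems \ref{order} and \ref{optimal} are attained for all values of the parameters.
Two matters are not settled here. Theorem \ref{classification} describes each stratum of a lift that is not local,
but it does not classify the ways in which strata can be glued. The example after it shows that the gluing can involve flat
functions. And proposition \ref{vector} determines the exponent for vector bundles, but not the constant: we do not know
whether order $k$ requires rank $\binom{n+k-1}{n}$ when $n \geq 2$.

\end{document}
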